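\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{proof}
\usepackage{enumerate}

\newcommand{\imp}{\supset}
\newcommand{\coimp}{\prec}
\newcommand{\Sa}{\Rightarrow}
\newcommand{\wn}{{\sim}}
\newcommand{\BiInt}{\mathbf{BiInt}}
\newcommand{\SF}{\mathbf{S5}}
\newcommand{\LK}{\mathbf{LK}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\cs}{$\blacktriangleright$\ }

\begin{document}

\title{The cost of cut-restriction: optimal bounds for bi-intuitionistic logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The cost of cut-restriction}
\institute{}
\maketitle

\begin{abstract}
Cut-restriction turns a sequent calculus proof into one whose cuts are
analytic. Ciabattoni, Lang and Ramanayake established it for
bi-intuitionistic logic, where cuts cannot be eliminated. We determine its
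cost. Every proof of size $s$ can be transformed into a proof of size
$s^{O(s)}$ that has only analytic cuts, none of them on a conjunction or
disjunction. This bound is optimal: some proofs of size $s$ can only be
replaced by analytic proofs with $s^{\Omega(s)}$ cuts. In terms of the length
$n$ of the endsequent, the worst-case size of analytic proofs is
$n^{\Theta(n^2)}$, whereas $2^{O(n)}$ suffices for intuitionistic logic and
$S5$. If subproofs may be shared, the cost is $2^{\Theta(n)}$.
\end{abstract}

\section{Introduction}

Cut-elimination buys the subformula property at the price of larger proofs,
and finding the exact price is a classical task of proof theory. For
first-order logic it is non-elementary, as shown by Statman~\cite{Sta79} and
Orevkov~\cite{Ore79}. For propositional intuitionistic logic IL, elementary
bounds were obtained by Hudelmaier~\cite{Hud92}, and Buss and
Iemhoff~\cite{BusIem03} determined the depth of cut-free proofs. Recent lower
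bounds for substructural calculi can be found in~\cite{AkbJal26}.

When cuts cannot be eliminated, it may still be possible to make them
\emph{analytic}~\cite{Smu68}, so that each cut-formula is a subformula of the
conclusion of its cut. Takano~\cite{Tak92} did this for $S5$. Another
prominent example is Rauszer's calculus $\BiInt$ for bi-intuitionistic
logic~\cite{Rau74}. It has no cut-elimination~\cite{PintoU09}, but Lahav and
Avron~\cite{LahAvr13} and Kowalski and Ono~\cite{KowOno17} showed semantically
that analytic cuts suffice. The main theorem of Ciabattoni, Lang and
Ramanayake~\cite{CLR22} gives a transformation, \emph{cut-restriction}, that
makes the cuts of a $\BiInt$-proof analytic. They have since extended it to a
large class of calculi~\cite{CLR23} and to tense logic~\cite{CLR25}.

What is the price of cut-restriction? One reduction step of~\cite{CLR22} may
already create exponentially many cuts, and the steps are nested. Removing
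repeated sequents from the branches of an analytic proof gives a doubly
exponential bound. We know of no better bound for $\BiInt$ in the literature.

In this paper we strengthen the theorem of~\cite{CLR22} by a bound on the
resulting proof, and we show that no transformation achieves a better one.
As in~\cite{CLR22}, proofs are trees. The worst-case number of inferences in a
smallest analytic proof is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l@{\qquad}l}
\hline
given & inferences needed\\
\hline
a proof with $s$ symbols & $s^{\Theta(s)}$\\
a proof with $N$ inferences\footnotemark & $N^{\Theta(N^2)}$\\
an endsequent of length $n$ & $n^{\Theta(n^2)}$\\
the same, with alternation depth $d$ (large enough) & $n^{\Theta(nd)}$\\
\hline
\end{tabular}
\end{center}
\footnotetext{In this row every sequent $A\Sa A$ counts as an initial sequent.}
In particular, cut-restriction for $\BiInt$ is inherently superexponential. If
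only distinct sequents are counted, the second and third entries become
$2^{\Theta(N)}$ and $2^{\Theta(n)}$.

Several ingredients have a history. Analytic cuts are known to simulate truth
tables~\cite{DAgoMon94}. Our upper bound combines this with a search in the
style of Pratt's elimination method~\cite{Pra79}, and with a two-sided version
of the familiar gluing of Kripke models that proves the disjunction property.
The lower bound is an adversary argument of the kind used by Pudl\'ak and
Impagliazzo~\cite{PudImp00} for tree-like resolution. The link between monotone
circuits and intuitionistic proofs was exploited by Hrube\v{s}~\cite{Hru07}.
His sequents are hard even with arbitrary cuts, while ours have to be easy.

Section~\ref{sec:idea} explains the idea informally. Section~\ref{sec:main}
states and proves the bounds. Section~\ref{sec:sources} identifies the causes
of the blow-up and compares $\BiInt$ with IL and $S5$.

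\section{Counting Analytic Cuts: the idea}\label{sec:idea}

Read a proof from the root upwards as the interrogation of an opponent, who
claims that the antecedent is true and the succedent is false. A cut asks for
the truth value of a formula. Two logical rules of $\BiInt$ force us to forget
answers:
\[
\infer[\imp_R]{\Gamma\Sa A\imp B}{\Gamma,A\Sa B}
\hspace{2cm}
\infer[\coimp_L]{A\coimp B\Sa\Delta}{A\Sa B,\Delta}
\]
The first, an \emph{up-jump}, keeps only what is true. The second, a
\emph{down-jump}, keeps only what is false.

The obvious strategy is to ask about all $n$ subformulas, make a jump, and
start again. During a run of up-jumps the set of false formulas shrinks. The
run is therefore described by the moment at which each formula becomes true,
which leaves $n^{O(n)}$ possibilities. We will show that each change of
direction lets us discard one layer of nested (co)implications. This limits
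the number of runs and gives the upper bound.

The strategy looks wasteful, since it repeats its questions after each jump.
For the lower bound we make the repetition unavoidable. We encode a monotone
circuit with outputs $g_1,\dots,g_K$ into a sequent. To jump up from stage $k$
to stage $k+1$, a proof must retain the information that $g_k$ is true. A
non-analytic cut stores this information in one formula. No subformula
expresses it, so an analytic proof has to ask about inputs of the circuit until
the true ones force $g_k$. The jump then erases all negative answers. For a
suitable circuit of size $O(K^2)$, the opponent can steer each of the $K$
stages in $K^K$ ways.

After the last stage a down-jump erases the positive answers too, and the whole
phase starts again. Each further phase adds only a constant to the length of
the sequent. With $K^2$ phases we obtain $K^{K^4}$ branches from a sequent of
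length $O(K^2)$.

\section{The bounds for bi-intuitionistic logic}\label{sec:main}

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
\[
\infer[init\ \text{($p$ atomic)}]{p\Sa p}{}
\qquad
\infer[\top_R]{\Sa\top}{}
\qquad
\infer[\bot_L]{\bot\Sa}{}
\]
\[
\infer[cut]{\Gamma\Sa\Delta}{\Gamma\Sa A,\Delta & \Gamma,A\Sa\Delta}
\quad
\infer[w]{\Gamma,\Sigma\Sa\Delta,\Pi}{\Gamma\Sa\Delta}
\quad
\infer[contr]{\Gamma,\Sigma\Sa\Delta,\Pi}{\Gamma,\Sigma,\Sigma\Sa\Delta,\Delta,\Pi}
\]
\[
\infer[\land_L]{\Gamma,A\land B\Sa\Delta}{\Gamma,A,B\Sa\Delta}
\qquad\qquad
\infer[\land_R]{\Gamma\Sa A\land B,\Delta}{\Gamma\Sa A,\Delta & \Gamma\Sa B,\Delta}
\]
\[
\infer[\lor_L]{\Gamma,A\lor B\Sa\Delta}{\Gamma,A\Sa\Delta & \Gamma,B\Sa\Delta}
\qquad\qquad
\infer[\lor_R]{\Gamma\Sa A\lor B,\Delta}{\Gamma\Sa A,B,\Delta}
\]
\[
\infer[\imp_L]{\Gamma,A\imp B\Sa\Delta}{\Gamma\Sa A,\Delta & \Gamma,B\Sa\Delta}
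\qquad\qquad
\infer[\imp_R]{\Gamma\Sa A\imp B}{\Gamma,A\Sa B}
\]
\[
\infer[\coimp_L]{A\coimp B\Sa\Delta}{A\Sa B,\Delta}
\qquad\qquad
\infer[\coimp_R]{\Gamma\Sa A\coimp B,\Delta}{\Gamma\Sa A,\Delta & \Gamma,B\Sa\Delta}
\]
\end{minipage}}
\caption{The rules of $\BiInt$, as formulated in~\cite{CLR22}.}
\label{fig:BiInt}
\end{figure}

Sequents are pairs of finite multisets of formulas, and proofs are trees built
with the rules of Fig.~\ref{fig:BiInt}. We write $\Sub(S)$ for the set of
subformulas of a sequent $S$. The \emph{length} $|\cdot|$ of a formula or
sequent is its number of symbols, an atom being one symbol. The \emph{size} of
a proof is the sum of the lengths of its sequents. Atoms, implications and
coimplications are called \emph{prime}.

A \emph{generalised} proof may use any $A\Sa A$ as an initial sequent. By
induction on $A$, this sequent has a cut-free proof of size $O(|A|^2)$
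(\emph{axiom expansion}).

\begin{definition}
A cut is \emph{analytic} if its cut-formula is a subformula of its conclusion.
A (generalised) proof of $S$ is \emph{locally analytic} if all its cuts are
analytic, and \emph{analytic} if all its formulas are in $\Sub(S)$.
\end{definition}

Locally analytic proofs are analytic. We prove the upper bounds for the
stronger notion and the lower bounds for the weaker one.

\begin{definition}
For $B\in\Sub(S)$, let $\alt(B)$ be the greatest length $h\ge0$ of a sequence
$C_1,\dots,C_h$ in $\Sub(S)$ such that each member of $C_1,\dots,C_h,B$ is a
subformula of the preceding one, and the main connectives of $C_1,\dots,C_h$
alternate between $\imp$ and $\coimp$, starting with either. The
\emph{alternation depth} of $S$ is the maximum of $\alt(B)$.
\end{definition}

\begin{theorem}\label{thm:upper}
Every $\BiInt$-proof $\delta$ of a sequent $S$ can be transformed into a
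locally analytic proof $\delta'$ of $S$, with prime cut-formulas only, such
that:
\begin{enumerate}[(a)]
\item If $\delta$ has size $s$, then $\delta'$ has size $s^{O(s)}$ and is
computed in time $s^{O(s)}$.
\item If $S$ has length $n$ and alternation depth $d$, then $\delta'$ has size
$n^{O(n(d+1))}$ and contains $2^{O(n)}$ distinct sequents.
\end{enumerate}
Moreover:
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item Every generalised proof with $N\ge2$ inferences can be transformed into a
locally analytic generalised proof of the same sequent with $N^{O(N^2)}$
inferences and $2^{O(N)}$ distinct sequents.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
\begin{enumerate}[(a)]
\item For all $K,d\ge1$ there is a sequent of length $O(K^2+d)$ and alternation
depth $O(d)$ with the following properties. It has a $\BiInt$-proof with
$O(K^2+d)$ inferences and size $O((K^2+d)^2)$. Each of its analytic generalised
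proofs contains at least $K^{dK^2}-1$ cuts on atoms.
\item For all $n\ge1$ there is a sequent of length $O(n)$ that has a
$\BiInt$-proof with $O(n)$ inferences, and each of whose analytic generalised
proofs contains at least $2^n$ distinct sequents.
\end{enumerate}
\end{theorem}

\begin{corollary}
Each bound in Theorem~\ref{thm:upper} is optimal up to a constant factor in the
exponent. For $n^{O(n(d+1))}$ this holds for all $n\ge d\ge d_0$, where $d_0$
is a constant.
\end{corollary}
\begin{proof}
Taking $d=K^2$ in Theorem~\ref{thm:lower}(a) gives $n,N=O(K^2)$ and $s=O(K^4)$,
with $K^{K^4}-1$ cuts. For length at most $n$ and alternation depth at most
$d$, use the parameters $\lfloor\varepsilon\sqrt n\rfloor$ and
$\lfloor\varepsilon d\rfloor$ with a small constant $\varepsilon>0$. For
distinct sequents use Theorem~\ref{thm:lower}(b).\qed
\end{proof}

Both theorems use Kripke semantics. A \emph{model} is a preordered set of
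worlds in which each atom is true on an upward closed set. The connectives
$\top,\bot,\land,\lor$ are evaluated at each world by their truth tables.
$A\imp B$ is true at $w$ if every $w'\ge w$ that satisfies $A$ satisfies $B$.
$A\coimp B$ is true at $w$ if some $w'\le w$ satisfies $A$ but not $B$. Truth
of all formulas is preserved upwards. A world \emph{refutes} $\Gamma\Sa\Delta$
if it makes all of $\Gamma$ true and all of $\Delta$ false. A sequent is
\emph{valid in} a model if no world refutes it, and \emph{valid} if it is valid
in all models. Each rule preserves validity in any fixed model, so provable
sequents are valid.

\begin{definition}
Let $\Phi$ be finite and closed under subformulas. A \emph{valuation} on $\Phi$
is a map $v:\Phi\to\{0,1\}$ that respects the truth tables of
$\top,\bot,\land,\lor$. We write $X_v$ for its set of true prime formulas and
$Y_v$ for its set of false prime formulas. It is \emph{coherent} if, for all
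(co)implications in $\Phi$,
\begin{gather*}
v(B)\ \le\ v(A\imp B)\ \le\ \max(1-v(A),v(B)),\\
\min(v(A),1-v(B))\ \le\ v(A\coimp B)\ \le\ v(A).
\end{gather*}
\end{definition}

Valuations refute sequents in the same sense as worlds do. Every assignment of
values to the prime formulas extends to a unique valuation, and the extension
is monotone. Hence, to show that all formulas true under one valuation or at
one world are true for another, it suffices to check prime formulas.

\subsection{Proof of the Upper Bound}

Let $\Phi^\imp$ be the set of subformulas of the implications in $\Phi$,
including these implications themselves. Define $\Phi^\coimp$ in the same way
from the coimplications. The \emph{jumps} of a valuation $v$ on $\Phi$ are the
sequents
\begin{align*}
&X_v\cap\Phi^\imp,A\Sa B
 &&\text{for $A\imp B\in Y_v$ with $v(A)=0$} &&\text{(up-jumps)},\\
&A\Sa B,Y_v\cap\Phi^\coimp
 &&\text{for $A\coimp B\in X_v$ with $v(B)=1$} &&\text{(down-jumps)}.
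\end{align*}
From any jump we can derive $X_v\Sa Y_v$ by $\imp_R$ or $\coimp_L$, followed by
weakening. The next lemma is a converse. Its point is that the contexts may be
cut down to $\Phi^\imp$ and $\Phi^\coimp$.

\begin{lemma}\label{lem:jump}
If a coherent valuation $v$ on $\Phi$ refutes a valid sequent, then some jump
of $v$ is valid.
\end{lemma}
\begin{proof}
Suppose that each jump $J$ is refuted at a world $w_J$ of a model $M_J$. We
build a world that agrees with $v$ on $\Phi$, which is a contradiction.

Take the $M_J$ to be disjoint, and call $M_J$ \emph{upper} or \emph{lower}
according to the direction of $J$. Make all atoms outside $\Phi^\imp$ true
throughout the upper models, and all atoms outside $\Phi^\coimp$ false
throughout the lower models. These atoms do not occur in the respective jumps,
so $w_J$ still refutes $J$.

Add a world $w$ whose true atoms are those in $X_v$. Put $w\le w_J$ for
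up-jumps and $w_J\le w$ for down-jumps, and take the reflexive transitive
closure. This is a model. Indeed, an atom true at a lower $w_J$ lies in
$\Phi^\coimp\setminus Y_v$, so it is true at $w$. An atom true at $w$ is true
at every upper $w_J$, whether or not it lies in $\Phi^\imp$.

We prove the following simultaneously by induction on $C\in\Phi$.
\begin{enumerate}[(1)]
\item If $C\in\Phi^\imp$, its truth values in the upper models are unchanged.
\item $C$ is true at $w$ iff $v(C)=1$.
\item If $C\in\Phi^\coimp$, its truth values in the lower models are unchanged.
\end{enumerate}
Atoms, constants, $\land$ and $\lor$ are immediate.

\cs $C$ is $A\imp B$. Then $A,B,C\in\Phi^\imp$. No world of an upper model has
a new world above it, so (1) holds.

For (2), let $v(C)=1$. Then $C$ is true at every upper $w_J$ by (1). By
coherence, $w$ does not make $A$ true and $B$ false. So $C$ is true at $w$. Now
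let $v(C)=0$. Then $v(B)=0$. If $v(A)=1$, then $w$ itself shows that $C$ is
false at $w$. If $v(A)=0$, then $C$ gives an up-jump $J$, and $w_J$ shows it.

For (3), let $x$ be a world of a lower model $M_J$. If $C$ was false at $x$, it
remains false. Suppose it was true. New worlds above $x$ exist only if
$x\le w_J$, and they all lie above or at $w$. In that case $C$ was true at
$w_J$, so $C\notin Y_v$. By (2), $C$ is true at $w$, and hence it remains true
at $x$.

\cs $C$ is $A\coimp B$. This is dual: exchange upper with lower, true with
false, and (1) with (3).\qed
\end{proof}

Define the \emph{weight} of $S$ as $\wt(S)=\sum_{B\in\Sub(S)}(1+\alt(B))$.

\begin{proposition}\label{prop:weight}
A valid sequent $S$ with $n$ subformulas has a locally analytic generalised
proof with prime cut-formulas, $(n+2)^{O(\wt(S))}$ inferences and $2^{O(n)}$
distinct sequents. It can be computed in time $(n+2)^{O(\wt(S))}|S|^{O(1)}$.
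\end{proposition}
\begin{proof}
\textbf{Step 1: the procedure.} Let $\Gamma\Sa\Delta$ be valid. By weakening we
may assume that neither side has repetitions. Working upwards, cut successively
on all its prime subformulas. These cuts are analytic because $\Gamma$ and
$\Delta$ stay in the context. We obtain one leaf
\[
\Gamma,X_v\Sa Y_v,\Delta
\]
for each valuation $v$ on $\Sub(\Gamma\Sa\Delta)$. Call $v$ \emph{open} if it
is coherent and refutes $\Gamma\Sa\Delta$.

By induction on $A$, there is a cut-free generalised proof of $X_v\Sa A$ if
$v(A)=1$, and of $A\Sa Y_v$ if $v(A)=0$. It has $O(2^n)$ inferences. If $v$
does not refute $\Gamma\Sa\Delta$, the leaf is a weakening of such a sequent.
If $v$ violates one of the four coherence inequalities, the leaf follows from
at most two such sequents by structural rules and one application of $\imp_R$,
$\imp_L$, $\coimp_R$ or $\coimp_L$, respectively.

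If $v$ is open, it has a valid jump by Lemma~\ref{lem:jump}. Take the first one
in a fixed order, derive the leaf from it, and call the procedure on it.
Apart from its recursive calls, each call creates $2^{O(n)}$ inferences.

\textbf{Step 2: counting the calls.} A recursive call is identified by the
sequence $v_0,v_1,\dots,v_l$ of open valuations that leads to it. Here $v_0$ is
open for $S$, and $v_{i+1}$ is open for the jump chosen for $v_i$. Label
$v_{i+1}$ with the direction of that jump. Let $\Phi$ be the domain of $v_i$.
\begin{description}
\item[progress:] If $v_{i+1}$ is labelled up, its domain is contained in
$\Phi^\imp$ and $Y_{v_{i+1}}\subsetneq Y_{v_i}$. If it is labelled down, its
domain is contained in $\Phi^\coimp$ and $X_{v_{i+1}}\subsetneq X_{v_i}$.
\end{description}
Indeed, all formulas of an up-jump are in $\Phi^\imp$, and $v_{i+1}$ makes
$X_{v_i}\cap\Phi^\imp$ true. This gives both inclusions. The second is strict
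because the formula $A$ of the jump turns from false to true, and so one of its
prime subformulas does. Down-jumps are dual.

Split $v_1,\dots,v_l$ into maximal runs with the same label. By
\textbf{progress}, the domains in the $h$-th run are contained in a set
obtained from $\Sub(S)$ by $h$ alternating applications of $(\cdot)^\imp$ and
$(\cdot)^\coimp$. Hence they are contained in
\[
\Phi_h=\{B\in\Sub(S):\alt(B)\ge h\}.
\]
Domains are nonempty, so there are at most $d$ runs, where $d$ is the
alternation depth of $S$.

In a run labelled up, the sets $Y_{v_i}$ form a strictly decreasing chain of
length at most $n+1$. Record this length and, for each $B\in\Phi_h$, the number
of sets in the chain that contain $B$. For a run labelled down do the same with
the sets $X_{v_i}$, and record zeros for an absent run. The domain and label of
each valuation are determined by its predecessor, so $v_0$ and these records
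determine the sequence. Since $\wt(S)=n+\sum_{h=1}^d|\Phi_h|$, the number of
sequences is at most
\[
2^n\prod_{h=1}^d(n+2)^{|\Phi_h|+1}\ \le\ (n+2)^{2\,\wt(S)}.
\]
Thus the procedure terminates with the stated number of inferences. There are
at most $4^n$ repetition-free sequents over $\Sub(S)$ on which it can be
called, which bounds the number of distinct sequents.

\textbf{Step 3: effectiveness.} Consider the least set of such sequents that
contains a sequent whenever each of its open valuations has a jump in the set.
Its members are provable by Step~1, and it contains all valid ones by Step~2.
It can be computed by iteration in time $2^{O(n)}|S|^{O(1)}$, and it tells us
which jumps are valid.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
Define a translation $A\mapsto A^\circ$. If $C$ is a (co)implication that is
never principal in $\delta$, let $C^\circ$ be a fresh atom $q_C$. Otherwise the
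translation commutes with the main connective, and it fixes atoms and
constants. It maps $\delta$ to a proof of $S^\circ$, so $S^\circ$ is valid.

Apply Proposition~\ref{prop:weight} to $S^\circ$, substitute $C$ for each
$q_C$, and expand the axioms. The result $\delta'$ is a locally analytic proof
of $S$ with prime cut-formulas. The lengths of its sequents and the sizes of
the axiom expansions are polynomial in $|S|$. It remains to bound
$\wt(S^\circ)$.

(a) Each $\alt(B)$ is at most the number of (co)implications in $\Sub(S^\circ)$
that have $B$ as a subformula. Each of these is $C^\circ$ for some $C$ that is
principal in $\delta$. Distinct $C$ are principal in distinct inferences, so
\[
\wt(S^\circ)\ \le\ |S|+\sum_{C\text{ principal in }\delta}|C|\ \le\ 2s.
\]

(b) The translation increases neither length nor alternation depth. Hence
$\wt(S^\circ)\le n(d+1)$.

(c) This time also replace by fresh atoms the conjunctions and disjunctions
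that are never principal. Then $S^\circ$ is valid and has at most $N$
subformulas with a binary main connective. If an atom is a member of both sides
of $S^\circ$, then $S$ is a weakening of some $A\Sa A$. Otherwise delete all
atoms that occur in $S^\circ$ only as members of one side. This preserves
validity, since a countermodel can make such an atom true everywhere or false
everywhere. At most $3N+2$ subformulas remain, so the weight is $O(N^2)$. Apply
Proposition~\ref{prop:weight}, substitute, and weaken.\qed
\end{proof}

\subsection{The Hard Sequents}

A \emph{circuit} will mean a monotone Boolean circuit with a set $V$ of inputs,
binary $\land$- and $\lor$-gates, no constants, and outputs $g_1,\dots,g_K$. We
require that each $g_k$ is an $\lor$-gate that feeds no other gate, and that
one of its arguments is an input $t_k$ used nowhere else. For a node $\gamma$
and $\rho\subseteq V$, let $\gamma(\rho)$ be the value of $\gamma$ when exactly
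the inputs in $\rho$ are true. Thus $\gamma(\emptyset)=0$ and $\gamma(V)=1$.

Fix a circuit with $m$ nodes, inputs included, and a number $d\ge1$. Abbreviate
\[
\lnot A=A\imp\bot,\qquad \wn A=\top\coimp A,\qquad \Box A=\lnot\wn A.
\]
As atoms we use the inputs, two further atoms $\gamma^+,\gamma^-$ for each node
$\gamma$, and $e,u,c,f$, $r_1,\dots,r_K$, $p_0,\dots,p_d$. For $1\le k\le K$
put
\[
C_k=(r_k\lor g_k^+)\coimp e,\qquad
F_k=C_k\imp(r_k\lor F_{k+1}),\qquad
F_{K+1}=\lnot u.
\]
Let $\ZZ$ be the following set of formulas, and $Z$ its conjunction:
\begin{align*}
&x^+\imp(e\lor x), && (u\land x)\imp x^- &&\text{for each input $x$},\\
&\gamma^+\imp(\gamma_1^+\circ\gamma_2^+), &&
 (\gamma_1^-\circ\gamma_2^-)\imp\gamma^-
 &&\text{for each gate $\gamma=\gamma_1\circ\gamma_2$},\\
&F_1\imp f, && (g_1^-\land\dots\land g_K^-)\imp c.
\end{align*}
Finally put $E_j=p_j\imp f$ for $0\le j\le d$, and for $1\le j\le d$
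\begin{align*}
A_0&=\lnot p_0, & A_j&=(p_j\land c)\imp\wn E_{j-1},\\
D_0&=A_0\land\Box Z, & D_j&=A_j\land\Box D_{j-1}.
\end{align*}
We call $A_0,\dots,A_d$ and the members of $\ZZ$ the \emph{laws}. The hard
sequent is
\[
H\ =\ (D_d\Sa E_d).
\]
It has length $O(m+d)$ and alternation depth $O(d)$. In the terms of
Section~\ref{sec:idea}, the $F_k$ mark the stages and the $E_j$ mark the
phases. The atoms $e$ and $u$ act as masks: when $e$ is true and $u$ is false,
the formulas $e\lor x$ and $u\land x$ say nothing about the input $x$.

\begin{lemma}\label{lem:short}
$H$ has a $\BiInt$-proof with $O(m+K^2+d)$ inferences, in which every sequent
has length $O(m+d)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:weight} and axiom expansion, valid sequents of bounded
length have proofs of bounded size. We call them \emph{small}. Structural rules
are left implicit. The following rules take a bounded number of inferences:
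\[
\infer[(\wn)]{\Gamma\Sa\wn A,\Delta}{\Gamma,A\Sa\Delta}
\qquad
\infer[(\lnot)]{\Gamma,\Box A\Sa\Delta}{\Gamma\Sa\wn A,\Delta}
\qquad
\infer[(\Box)]{\Box A\Sa\Box B}{A\Sa B}
\]
The first uses $\coimp_R$ and the second $\imp_L$. For the third, pass through
$\top\Sa B,\wn A$, then $\wn B\Sa\wn A$, then $\Box A,\wn B\Sa\bot$. We will
cut on the formulas
\[
J_\gamma=u\imp\gamma^-,\quad
L_\gamma=\gamma^+\imp(e\lor J_\gamma),\quad
L=L_{g_1}\land\dots\land L_{g_K},\quad
U=\lnot c\imp f
\]
and on some simple combinations of them.

\textbf{Step 1.} For an input $x$, its two laws entail $L_x$. Indeed, at a
world that satisfies them and $x$, the formula $J_x$ is true because $x$
persists upwards. For a gate $\gamma=\gamma_1\circ\gamma_2$, its two laws
together with $L_{\gamma_1},L_{\gamma_2}$ entail $L_\gamma$. Indeed, at a world
that satisfies these four formulas and $\gamma^+$ but not $e$, we get
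$J_{\gamma_1}\circ J_{\gamma_2}$ and hence $J_\gamma$. All these entailments
are small sequents. Cutting in the $L_\gamma$ in topological order, we obtain
$Z\Sa L$ with $O(m)$ inferences. Then $(\Box)$ gives $\Box Z\Sa\Box L$.

\textbf{Step 2.} Start with the small sequent
$L_{g_k},r_k\lor g_k^+\Sa e,r_k,J_{g_k}$. Use $\land_L$ to turn $L_{g_k}$ into
$L$. Then apply $(\wn)$, $\coimp_L$ and $(\lnot)$. With $O(K)$ inferences we
get
\begin{equation}\label{eq:store}
\Box L,C_k\Sa r_k,J_{g_k}.
\end{equation}

\textbf{Step 3.} For $k=K+1,\dots,1$ we derive
\[
\ZZ,\Box L,\lnot c,J_{g_1},\dots,J_{g_{k-1}}\Sa F_k.
\]
For $k=K+1$, the premise of $\imp_R$ has $u$ in its antecedent. This yields all
$g_l^-$, then $c$, then $\bot$, in $O(K)$ inferences. For $k\le K$, cut the
sequent for $k+1$ with \eqref{eq:store} on $J_{g_k}$, and apply $\lor_R$ and
$\imp_R$. From the case $k=1$ and the law $F_1\imp f$ we get $Z,\Box L\Sa U$.
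By $(\wn)$, $(\lnot)$ and Step~1 we get $\Box Z\Sa U$. So far we have used
$O(m+K^2)$ inferences.

\textbf{Step 4.} We derive $D_j\Sa U\land E_j$, with a bounded number of further
inferences for each $j$. For $j=0$ use Step~3 and the small sequent
$A_0,U\Sa U\land E_0$. For $j\ge1$, apply $(\Box)$ to the sequent for $j-1$,
cut with
\[
A_j,\Box(U\land E_{j-1})\Sa U\land E_j,
\]
and apply $\land_L$. The displayed sequent is small. To see that it is valid,
let $w$ satisfy its antecedent. Then $U$ is true at $w$, and $\wn E_{j-1}$ is
false at all worlds $w'\ge w$. By $A_j$, any such $w'$ that satisfies $p_j$
satisfies $\lnot c$, and hence $f$ by $U$.

A last cut with $U\land E_d\Sa E_d$ yields $H$.\qed
\end{proof}

\subsection{Proof of the Lower Bound}

Let $\Phi=\Sub(H)\cup\{\wn E_d\}$. A \emph{$\Phi$-proof} is a generalised proof
all of whose formulas are in $\Phi$. For $0\le j\le d$, let $b_j$ be the
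valuation on $\Phi$ whose true prime formulas are
\begin{equation}\label{eq:base}
\text{the laws},\qquad \Box Z,\qquad \Box D_i\ \ (i<d),\qquad
E_i\ \ (i\ne j),\qquad \wn E_j.
\end{equation}
A \emph{$j$-sequent} is a sequent refuted by $b_j$. In particular, $H$ is a
$d$-sequent. Our aim is to find many $(j-1)$-sequents above every $j$-sequent.

Fix $j$ with $1\le j\le d$. For $0\le k\le K+1$ and $\rho\subseteq V$, define a
valuation $v_{k,\rho}$ on $\Phi$ by its values on the prime formulas:
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l@{\qquad}l}
\hline
prime formulas & true under $v_{k,\rho}$\\
\hline
those in \eqref{eq:base}, $p_j$, $e$, all $\gamma^+$ & always\\
an input $x$ & iff $x\in\rho$\\
$f$, $E_j$ & iff $k\ge1$\\
$C_l$ & iff $l\le k$\\
$r_l$, $F_l$ & iff $l<k$\\
$u$, $c$, all $\gamma^-$, $\wn E_{j-1}$ & iff $k=K+1$\\
$p_i$ ($i\ne j$), $\wn E_i$ ($i\ne j,j-1$), $\wn Z$, $\wn D_i$ & never\\
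\hline
\end{tabular}
\end{center}
These valuations have the following properties.
\begin{description}
\item[coherence:] $b_j$ and all $v_{k,\rho}$ are coherent.
\item[monotonicity:] Pointwise, $b_j\le v_{k,\rho}\le v_{k',\rho'}$ whenever
$k\le k'$ and $\rho\subseteq\rho'$. Also $b_{j-1}\le v_{K+1,V}$.
\item[masking:] For $k\le K$, the inputs are the only formulas whose value
under $v_{k,\rho}$ depends on $\rho$.
\end{description}
\textbf{Monotonicity} can be read off the table. \textbf{Masking} holds because
an input $x$ is an immediate subformula only of $e\lor x$, which is true, and
of $u\land x$, which is false.

For \textbf{coherence}, consider the laws first. Under $b_j$ they all have
false antecedents. Under $v_{k,\rho}$, the laws for the atoms $\gamma^+$ have
true consequents. The laws for the atoms $\gamma^-$ and $c$, and the law $A_j$,
have false antecedents if $k\le K$ and true consequents if $k=K+1$. The other
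$A_i$ have false antecedents, and $F_1$ is true only when $f$ is. Next, each
$F_l$, and also $E_j$, has the same value as its consequent. The remaining
implications are true and have false antecedents. A true coimplication has a
true left argument. A false one has a true right argument, except for $C_l$
under $b_j$, whose left argument is false.

Call an inference \emph{local} if it is not $\imp_R$ or $\coimp_L$. By
inspection of the rules, a coherent valuation that refutes the conclusion of a
local inference refutes one of its premises. In particular it refutes no
initial sequent, generalised or not.

A \emph{$j$-proof} is a $\Phi$-proof whose root is a $j$-sequent and which has
no $j$-sequent at any other node. Every $\Phi$-proof of a $j$-sequent has a
subproof that is a $j$-proof.

To exclude unwanted jumps from $j$-proofs we use slightly altered models. In a
\emph{$j$-model}, the formula $\wn E_j$ is treated as an atom that is true at
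all worlds, and all other formulas are evaluated by the usual clauses. We
require that all laws are true at all worlds, and that the $p_i$ with $i\ne j$
are false at all worlds. It follows that all formulas true under $b_j$ are true
at all worlds. Also $\wn Z$, the $\wn D_i$, and the $\wn E_i$ with $i\ne j$ are
false at all worlds.

\begin{lemma}\label{lem:jmodel}
Every sequent of a $j$-proof is valid in every $j$-model.
\end{lemma}
\begin{proof}
Otherwise take an uppermost sequent that is refuted at some world. The only
inference that can fail to preserve validity in a $j$-model is $\coimp_L$ with
principal formula $\wn E_j$. So the sequent is $\wn E_j\Sa\Delta$, with premise
$\top\Sa E_j,\Delta$. The formulas of $\Delta$ are false at a world, hence
false under $b_j$. The premise is therefore a $j$-sequent, a contradiction.\qed
\end{proof}

\begin{lemma}\label{lem:blocked}
Let $T$ be a sequent of a $j$-proof that is refuted by $v_{k,\rho}$.
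\begin{enumerate}[(a)]
\item If $T$ is $C_i\Sa\Delta$, then $1\le k\le K$ and $g_k(\rho)=0$.
\item If $T$ is $\Gamma\Sa F_i$ with $i>k$, then $g_l(\rho)=1$ for all $l$ with
$1\le l<i$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we suppose otherwise and refute $T$ in a $j$-model with two worlds
$w_0<w_1$. This contradicts Lemma~\ref{lem:jmodel}.

(a) We have $1\le i\le k$ because $C_i$ is true. So suppose that $k=K+1$, or
that $k\le K$ and $g_k(\rho)=1$. Let the true atoms be as follows.
\begin{itemize}
\item At $w_0$: $f$, the inputs in $\rho$, the $r_l$ with $l<k$, and the
$\gamma^+$ with $\gamma(\rho)=1$, except for the $g_l^+$ with $l>k$.
\item At $w_1$: all atoms except $e$, $p_0,\dots,p_d$, and the $r_l$ with
$l\ge k$.
\end{itemize}
The laws $A_0,\dots,A_d$ hold vacuously. At $w_1$ all members of $\ZZ$ have
true consequents. At $w_0$ the laws for the $\gamma^+$ are respected, since
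outputs feed no gate. Moreover $f$ is true there, and the other members of
$\ZZ$ have false antecedents. So this is a $j$-model.

At $w_0$, the formula $C_l$ is true exactly when $l\le k$. At $w_1$, the atom
$u$ and all $C_l$ are true. By downward induction on $l$, each $F_l$ with
$l\ge k$ is false at $w_1$, and hence at $w_0$. Comparing with the table, every
prime formula that is false under $v_{k,\rho}$ is false at $w_0$. Since $C_i$
is true at $w_0$, this world refutes $T$.

(b) Here $k\le K$. Suppose that $g_h(\rho)=0$ for some $h<i$, and put
$\sigma=\rho\cup\{t_l:i\le l\le K\}$. Then $g_h(\sigma)=0$, while
$g_l(\sigma)=1$ for $l\ge i$. Let the true atoms be as follows.
\begin{itemize}
\item At $w_0$: $f$, the inputs in $\sigma$, the $r_l$ with $l<i$, and the
$\gamma^+$ with $\gamma(\sigma)=1$.
\item At $w_1$: those true at $w_0$, together with $p_j$, $e$, $u$, all
$\gamma^+$, and the $\gamma^-$ with $\gamma(\sigma)=1$.
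\end{itemize}
The laws for inputs and gates hold by construction, and $f$ is true everywhere.
The law for $c$ holds because $g_h^-$ is false. The laws $A_0,\dots,A_d$ hold
because $p_0$ and $c$ are false. So this is a $j$-model.

Every $C_l$ is true at $w_0$, and hence at $w_1$. So $F_l$ is true at $w_1$
exactly when $l<i$. Comparing with the table, every prime formula that is true
under $v_{k,\rho}$ is true at $w_1$. Since $F_i$ is false at $w_1$, this world
refutes $T$.\qed
\end{proof}

We now describe the opponent of Section~\ref{sec:idea}. A \emph{state} is a
triple $(k,P,R)$, where $0\le k\le K+1$ is the \emph{stage} and $P,R\subseteq V$
are disjoint. They hold the inputs declared true and false, respectively. The
only state of stage $0$ is $(0,\emptyset,V)$, and the only state of stage $K+1$
is $(K+1,V,\emptyset)$. These two are \emph{legal}. Any other state is
\emph{legal} if
\[
g_k(V\setminus R)=1\qquad\text{and}\qquad g_l(P)=0\ \text{ for }k<l\le K.
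\]
A sequent \emph{matches} $(k,P,R)$ if it is refuted by $v_{k,\rho}$ for all
$\rho$ with $P\subseteq\rho\subseteq V\setminus R$.

\begin{lemma}\label{lem:walk}
The root of a $j$-proof matches $(0,\emptyset,V)$. If a sequent $T$ of a
$j$-proof matches a legal state $(k,P,R)$, then the inference with conclusion
$T$ satisfies one of the following.
\begin{enumerate}[(i)]
\item Some premise matches $(k,P,R)$.
\item It is a cut on an input $x\notin P\cup R$. The left premise matches
$(k,P,R\cup\{x\})$ and the right premise matches $(k,P\cup\{x\},R)$.
\item It is $\imp_R$, and $k\le K$. The premise matches the legal state
$(k+1,P,\emptyset)$ if $k<K$, and $(K+1,V,\emptyset)$ if $k=K$. If $k\ge1$, the
inputs that are members of the antecedent of $T$ form a set $P_0\subseteq P$
with $g_k(P_0)=1$.
\item It is $\coimp_L$, $k=K+1$, and the premise is a $(j-1)$-sequent.
\end{enumerate}
\end{lemma}
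\begin{proof}
The last inference of a $j$-proof is not local, or else a premise would be a
$j$-sequent. For the same reason it is not $\coimp_L$, whose principal formula
would have to be $\wn E_j$. So it is $\imp_R$, with principal formula $E_j$ or
some $F_l$. These are false under $v_{0,\emptyset}$, and the first claim
follows from $b_j\le v_{0,\emptyset}$.

For the second claim we consider the possible inferences.

\cs \emph{A local inference.} If $k=0$ or $k=K+1$, only one valuation is
involved, and \textbf{coherence} gives (i). Let $1\le k\le K$. If no input is
added to a premise, then by \textbf{masking} a premise refuted by $v_{k,P}$
matches the state. A principal formula $e\lor x$ is true, so the rule is
$\lor_L$ and the premise with $e$ matches. A principal formula $u\land x$ is
false, so the rule is $\land_R$ and the premise with $u$ matches. A cut on an
input $x$ gives (i) if $x\in P\cup R$, and (ii) otherwise.

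\cs \emph{$\coimp_L$.} The principal formula is a true coimplication. It is not
a $C_i$, by legality and Lemma~\ref{lem:blocked}(a) with $\rho=V\setminus R$.
It is not $\wn E_j$, since by \textbf{monotonicity} the premise would be a
$j$-sequent. So it is $\wn E_{j-1}$ and $k=K+1$. Now (iv) follows from
$b_{j-1}\le v_{K+1,V}$.

\cs \emph{$\imp_R$.} The principal formula is a false implication. If it is
$E_j$ (so $k=0$) or $F_k$, then its antecedent is true and its consequent is
false, and (i) holds. Otherwise it is $F_i$ with $k<i\le K+1$. Let
$P_0\subseteq P$ be the set of inputs that are members of the antecedent of
$T$. By \textbf{masking}, $v_{k,P_0}$ refutes $T$. Lemma~\ref{lem:blocked}(b)
gives $g_l(P_0)=1$ for $1\le l<i$. But $g_l(P)=0$ for $k<l\le K$, and so
$i=k+1$. At stage $k+1$ the antecedent of $F_{k+1}$ is true and its consequent
is false. Together with \textbf{monotonicity} this gives (iii).\qed
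\end{proof}

Lemma~\ref{lem:walk} defines a \emph{walk} upwards from the root of a
$j$-proof. In case (i) we take the leftmost matching premise. In case (ii) we
say that $x$ is \emph{queried}, and we are free to answer false (going left) or
true (going right). The walk stops at the premise in case (iv). Suppose that
our answers keep the state legal. Since the proof is finite, the walk then
passes through all stages and stops at a $(j-1)$-sequent.

\begin{proof}[of Theorem~\ref{thm:lower}]
In both parts, the short proof is provided by Lemma~\ref{lem:short}.

(a) The inputs are $t_1,\dots,t_K$ and $y_{ai},z_{ai}$ for $1\le a,i\le2K$. We
call $\{y_{ai},z_{ai}\}$ a \emph{pair} in \emph{row} $a$. The circuit computes
\[
h_a=\bigvee_{i=1}^{2K}(y_{ai}\land z_{ai}),\qquad
g_k=t_k\lor\theta_{2K,k},
\]
where $\theta_{a,k}$ says that at least $k$ of $h_1,\dots,h_a$ are true. We use
the recurrence
$\theta_{a,k}=\theta_{a-1,k}\lor(\theta_{a-1,k-1}\land h_a)$, with the constant
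boundary values simplified away. Thus $m=O(K^2)$.

Put $\Lambda=K^{K^2}$. We construct $\Lambda$ different walks in any $j$-proof.
In a state $(k,P,R)$, call a pair \emph{touched} if it meets $P$. Call a row
\emph{complete} if one of its pairs is contained in $P$. We maintain the
following.
\begin{description}
\item[invariant:] At the start of stage $k$, for $1\le k\le K$, the set $P$
contains no $t_l$, exactly $k-1$ rows are complete, and each incomplete row has
at most $k-1$ touched pairs.
\end{description}
This holds for $k=1$, where $P=\emptyset$.

\textbf{Step 1: the answers.} At the start of stage $k$, select the first $K$
incomplete rows. In each of them \emph{mark} one of the first $K$ untouched
pairs. By the invariant there are enough rows and pairs, so there are $K^K$
markings.

During the stage, call a pair \emph{live} if it is disjoint from $R$ and its
row was incomplete at the start of the stage. We answer a query $x$ with true
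if
\begin{itemize}
\item[($\alpha$)] there is only one live pair, and $x$ belongs to it; or
\item[($\beta$)] $x$ belongs to a marked pair that is disjoint from $P\cup R$.
\end{itemize}
Otherwise we answer false.

\textbf{Step 2: legality.} There is always a live pair, since by ($\alpha$) the
last one never receives the answer false. So $V\setminus R$ contains whole
pairs from at least $k$ rows, and $g_k(V\setminus R)=1$.

An answer by ($\beta$) does not complete a row. All answers by ($\alpha$)
within the stage concern the same pair. Hence at most one row is completed in
the stage. No $t_l$ is ever answered with true, so $g_l(P)=0$ for $l>k$.

\textbf{Step 3: the marking is revealed.} The stage can end only by case (iii),
so at its end $g_k(P)=1$. Therefore a row has been completed by ($\alpha$).
Exactly one live pair $\pi$ is left, and $\pi\subseteq P$. Every other pair in
the previously incomplete rows meets $R$.

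In particular each marked pair has been queried, and the first query to it was
answered with true. So the newly touched pairs are the marked pairs and
possibly $\pi$. This restores the invariant. It also lets us recover the
marking from the answers. In each selected row, the marked pair is the newly
touched pair other than $\pi$ if there is one, and it is $\pi$ otherwise.

\textbf{Step 4: counting.} By Step~3, the $(K^K)^K=\Lambda$ ways of choosing
markings in the $K$ stages give different sequences of answers. Two such walks
coincide until they first answer a query differently. At that point they enter
different premises of a cut on an input. The walks therefore form a subtree
with $\Lambda$ leaves and $\Lambda-1$ binary branchings. Each branching is a
cut on an atom, and each leaf is a $(j-1)$-sequent.

We conclude by induction on $j$ that every $\Phi$-proof of a $j$-sequent has at
least $\Lambda^j-1$ cuts on atoms. This is trivial for $j=0$. For $j\ge1$, pass
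to a subproof that is a $j$-proof. The subproofs at the ends of the $\Lambda$
walks are disjoint, so there are at least
\[
(\Lambda-1)+\Lambda(\Lambda^{j-1}-1)=\Lambda^j-1
\]
such cuts. An analytic generalised proof of $H$ is a $\Phi$-proof of a
$d$-sequent, which proves (a).

(b) Take $K=d=1$ and $g_1=t_1\lor\bigwedge_{a=1}^n(y_a\lor z_a)$. An analytic
generalised proof of $H$ contains a $1$-proof. Let $\rho$ consist of exactly
one of $y_a,z_a$ for each $a$. In the walk, answer a query $x$ with true iff
$x\in\rho$. The state stays legal because $\rho\subseteq V\setminus R$. When
the walk leaves stage $1$, the inputs in the antecedent form a set
$P_0\subseteq\rho$ with $g_1(P_0)=1$. Hence $P_0=\rho$. The $2^n$ choices of
$\rho$ thus give $2^n$ distinct sequents.\qed
\end{proof}

\section{The Sources of the Blow-Up}\label{sec:sources}

The logarithm of the bound $n^{\Theta(nd)}$ is a product of three factors. Each
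corresponds to one feature of the hard sequents.
\begin{enumerate}
\item \textbf{missing lemmas} (the factor $n$): information that a single
non-analytic formula would carry across a jump has to be spelled out in atoms.
\item \textbf{repeated questions} (the factor $\log n$): every up-jump erases
the negative answers, so the same inputs are queried at many stages.
\item \textbf{alternation} (the factor $d$): a change of direction erases the
remaining answers, while the nested $\Box$ keeps the circuit available for the
next phase.
\end{enumerate}
Sharing subproofs removes the last two factors, but by
Theorem~\ref{thm:lower}(b) not the first.

\subsection{A comparison: IL and $\SF$}

The other two calculi for which~\cite{CLR22} works out reductions have analytic
tree-like proofs of single exponential size. We claim no novelty for this (for
IL compare~\cite{Hud92}), and include the short arguments to show the contrast.
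Maehara's calculus for IL is $\BiInt$ without $\coimp$. The calculus $\SF$ adds
to propositional $\LK$ the following rules, where $\Box$ is now primitive:
\[
\infer[T]{\Gamma,\Box A\Sa\Delta}{\Gamma,A\Sa\Delta}
\hspace{2cm}
\infer[5]{\Box\Gamma\Sa\Box A,\Box\Theta}{\Box\Gamma\Sa A,\Box\Theta}
\]

\begin{proposition}
In Maehara's calculus and in $\SF$, every provable sequent of length $n$ has a
locally analytic proof of size $2^{O(n)}$.
\end{proposition}
\begin{proof}
By axiom expansion it suffices to give generalised proofs.

\cs \emph{Maehara's calculus.} Let $\Gamma\Sa\Delta$ be valid, with set of
subformulas $\Phi$. We may assume that $\Gamma$ and $\Delta$ are disjoint. Let
$v$ be the characteristic function of $\Gamma$ on $\Phi$.

If $v$ is not a coherent valuation, a violated condition gives a cut-free proof
of some $\Gamma\Sa\Pi$ with a bounded number of inferences, where $\Pi$
consists of at most two members of $\Phi\setminus\Gamma$. Cut on these, and
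recurse on $\Gamma,B\Sa\Delta$ for each $B\in\Pi$.

Otherwise Lemma~\ref{lem:jump} gives $A\imp B\in\Phi\setminus\Gamma$ with
$A\notin\Gamma$ such that $\Gamma,A\Sa B$ is valid. Cut on $A\imp B$, and
recurse on this sequent and on $\Gamma,A\imp B\Sa\Delta$.

In both cases there are at most two recursive calls, and each decreases the
number of subformulas that are not members of the antecedent.

\cs \emph{$\SF$.} Take the prime formulas to be atoms and boxed formulas, and
let coherence mean $v(\Box A)\le v(A)$. Cut on all prime subformulas. As in
Proposition~\ref{prop:weight}, leaves that are not open have cut-free proofs
with $2^{O(n)}$ inferences.

Let $v$ be open, with true boxed formulas $\Box\Sigma$ and false boxed formulas
$\Box\Theta$. Let $W$ be the set of coherent valuations that agree with $v$ on
boxed formulas. Some $A\in\Theta$ is true throughout $W$, since otherwise $W$
with the total relation would be an $S5$-countermodel. The leaf follows from
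$\Box\Sigma\Sa A,\Box\Theta$ by rule $5$ and structural rules. By the choice of
$A$ this sequent has no open valuation, so a second round of cuts finishes the
proof.\qed
\end{proof}

\medskip
\noindent
{\bf Concluding Remark:}
We have determined the cost of cut-restriction for $\BiInt$ up to a constant in
the exponent. The lower bounds apply to every transformation, syntactic or
semantic. The algorithm that attains them is not a sequence of Gentzen-style
reductions: it extracts the principal formulas of the given proof and builds a
new proof from them. We do not know whether the reductions
of~\cite{CLR22,CLR23} can be scheduled to meet the same bound. We also leave
open the exact cost for the other calculi covered by~\cite{CLR23,CLR25}.

\end{document}
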